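\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\makeatletter
\let\c@equation=\c@subsubsection
\makeatother

\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\grif}{grif}
\DeclareMathOperator{\ogrif}{\overline{grif}}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\galf}{\mathrm{Gal}(\Fbar/F)}
\newcommand{\Vscr}{\mathscr{V}}

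\title{The Griffiths character via root hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $\GG$ be a connected, reductive group over a field $F$, with $F$-simple adjoint group. Goldring computed the Griffiths character $\grif(\GG,\mu,r)$ of a cocharacter $\mu$ and an $F$-representation $r$ with central kernel: modulo the center, it is an explicit negative multiple of $\mu$. We give a short proof of all four parts of his theorem, constants included. The idea is to project $\mu$ to a root hyperplane. There the Griffiths character kills the corresponding coroot, because $SL(2)$ has no nontrivial characters. The proof avoids the root strings of the original argument, as well as the three steps on which Deligne's simplification rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}
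An invariant defined by means of a representation of a reductive group sometimes turns out to depend on that representation only through a scalar. One would then like a reason which can be read off from the definition. This note gives such a reason for the Griffiths character.

\subsection{The Griffiths bundle and its character}
In his work on period maps, Griffiths \cite{Griffiths} attached to a variation of Hodge structure $\Vscr$ with $\fil^0\Vscr=\Vscr$ the line bundle $\bigotimes_{a\geq 1}\det\fil^a\Vscr$. Goldring \cite{Goldring} showed that this bundle comes from a character $\grif(\GG,\mu,r)$ of the centralizer of a cocharacter $\mu$. The character makes sense for a representation $r$ of a connected, reductive group $\GG$ over any field $F$, so it also yields line bundles on stacks of $\GG$-Zips. The main theorem of \cite{Goldring}, restated below as Theorem~\ref{th-main}, says that if $\GG^{\ad}$ is $F$-simple and $r$ is an $F$-representation with central kernel, then $\grif(\GG,\mu,r)$ equals $-c\mu$ modulo the center, for an explicit $c>0$. The case of the Hodge character of a Shimura datum of Hodge type goes back to Goldring-Koskivirta \cite[\S4]{GK}, who also argue by restricting $r$ to the centralizer of $\mu$.

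\subsection{Earlier proofs}
\label{sec-earlier}
\subsubsection{Root strings, d'apr\`es Goldring}
The proof in \cite[\S4]{Goldring} pairs the Griffiths character with a simple coroot and matches each weight with its reflection. The resulting sums are compared for roots of equal length by a conjugacy argument. For roots of unequal length they are compared by means of root strings, with one linear system for the doubly-laced types and another for $G_2$.

\subsubsection{Invariant forms, d'apr\`es Deligne}
\label{sec-deligne}
The simplest earlier proof known to us is Deligne's \cite[Appendix~A]{Goldring}. It is written for the equality of rays, Theorem~\ref{th-main}\ref{item-d}; the constants can be recovered from it by a further evaluation on coroots. It interprets the Griffiths character through the trace form of $r$ on cocharacters, and has three steps:
\begin{enumerate}[label=(\roman*)]
\item A reduction to semisimple $\GG$, in which $\mu$ is rescaled and its central part is shown not to contribute \cite[\S A.1]{Goldring}.
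\item The positive definiteness of the trace form, which is deduced in \cite[\S4.1]{Goldring} from a Tannakian lemma on representations of tori.
\item The uniqueness up to scalar of a Weyl- and Galois-invariant inner product, which comes from the irreducibility of the reflection representation and Schur's Lemma \cite[\S2.3]{Goldring}.
\end{enumerate}

\subsection{Summary of the paper}
We let the cocharacter vary over the whole cocharacter lattice. Given a root $\alpha$, the cocharacter
\[
\nu=2\mu-\langle\alpha,\mu\rangle\alpha^\vee
\]
commutes with the $SL(2)$ attached to $\alpha$. Hence the Griffiths character \emph{of $\nu$} kills $\alpha^\vee$. Written out, this vanishing is part~\ref{item-a} of the theorem. Part~\ref{item-b} follows by applying part~\ref{item-a} with a coroot in place of $\mu$, and the other two parts are then immediate.

None of the steps (i)--(iii) is needed. The center of $\GG$ requires no separate treatment, and the only positivity used is that of a single sum of squares. Nor do we use simple roots, root strings, conjugacy of roots or the Weyl-invariance of the weights of $r$.

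Notation and standard facts are collected in \S\ref{sec-structure}. The theorem is stated in \S\ref{sec-main} and proved in \S\ref{sec-proof}. No result of \cite{Goldring} is assumed; the ideas shared with earlier work are identified in Remark~\ref{rmk-credit}.

\section{Notation and structure theory}
\label{sec-structure}
\subsection{Root data}
\subsubsection{Notation}
We keep the notation of \cite{Goldring}. Thus $F$ is a field of any characteristic, $\Fbar$ an algebraic closure, $\GG$ a connected, reductive $F$-group and $\TT\subset\GG$ a maximal torus defined over $F$. Characters and cocharacters are taken over $\Fbar$ and written additively. We write $\langle\,,\rangle$ for the pairing between $X^*(\TT)$ and $X_*(\TT)$, $\Phi$ for the set of roots and $W$ for the Weyl group.

\subsubsection{The associated root system}
\label{sec-root-system}
Let $s:\tilde\GG\to\GG$ be the simply-connected cover of the derived group, and let $\tilde\TT$ be the preimage of $\TT$. The groups $\GG$, $\tilde\GG$ and $\GG^{\ad}$ share their roots and coroots, and the roots span $E:=X^*(\tilde\TT)_\QQ$. Fix any positive definite, symmetric bilinear form $(\,,)$ on $E$ which is invariant under $W$ and $\galf$. Since root reflections are orthogonal,
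\begin{equation}
\label{eq-coroot}
2(x,\alpha)=(\alpha,\alpha)\langle x,\alpha^\vee\rangle\qquad\text{for all }x\in E,\ \alpha\in\Phi.
\end{equation}
For $\mu\in X_*(\TT)$, its image $\mu^{\ad}$ in $\GG^{\ad}$ is an element of $X_*(\tilde\TT)_\QQ$. We identify this space with $E$ by means of $(\,,)$. Then $\mu^{\ad}\in E$ is the vector satisfying $(\mu^{\ad},\alpha)=\langle\alpha,\mu\rangle$ for all $\alpha\in\Phi$.

\subsubsection{Irreducible components}
\label{sec-components}
The irreducible components of $\Phi$ are the classes of the equivalence relation generated by $(\alpha,\beta)\neq0$. They index the simple factors of $\GG^{\ad}$ over a separable closure of $F$, and the product of the factors in a Galois orbit descends to a normal $F$-subgroup. So if $\GG^{\ad}$ is $F$-simple, then $\Phi$ is nonempty and $\galf$ permutes its components transitively (cf.\ \cite[6.21]{Borel-Tits}).

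\subsection{Centralizers of cocharacters}
For $\nu\in X_*(\TT)$, put $\LL_\nu:=\cent_{\GG_{\Fbar}}(\nu)$. In particular $\LL_0=\GG_{\Fbar}$.

For each $\alpha\in\Phi$ there is a homomorphism $SL(2)\to\GG_{\Fbar}$ which maps the upper and lower unipotent subgroups onto the root groups $U_{\pm\alpha}$ and sends $\diag(z,z^{-1})$ to $\alpha^\vee(z)$ \cite[II.1.2--1.3]{Jantzen}. If $\langle\alpha,\nu\rangle=0$, then $\nu$ centralizes $U_{\pm\alpha}$, so this homomorphism lands in $\LL_\nu$. As $SL(2)$ has no nontrivial characters,
\begin{equation}
\label{eq-vanishing}
\langle\alpha,\nu\rangle=0\quad\Longrightarrow\quad\langle\lambda,\alpha^\vee\rangle=0\ \text{ for all }\lambda\in X^*(\LL_\nu).
\end{equation}

\section{The Griffiths character and the main result}
\label{sec-main}
\subsection{The Griffiths character}
\subsubsection{Weights}
Let $r:\GG\to GL(V)$ be a representation of dimension $n\geq1$. Choose a basis $v_1,\dots,v_n$ of $V_{\Fbar}$ consisting of $\TT_{\Fbar}$-eigenvectors, with weights $\chi_1,\dots,\chi_n$. Each weight is thus listed as often as its multiplicity. For $\alpha\in\Phi$, set
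\[
S(\alpha^\vee,r):=\sum_{i=1}^n\langle\chi_i,\alpha^\vee\rangle^2 .
\]

\subsubsection{The module, the character and the ray}
We recall the definitions of \cite[\S3]{Goldring}. Let $\mu\in X_*(\TT)$ and $M:=\max_i\langle\chi_i,\mu\rangle$. For an integer $a$, let $\fil^aV_{\Fbar}$ be the span of those $v_i$ with $\langle\chi_i,\mu\rangle\leq-a$. It is a sum of eigenspaces of $r\circ\mu$, hence stable under $\LL_\mu$. The \underline{Griffiths module} and the \underline{Griffiths character} are
\[
\Grif(\GG,\mu,r):=\bigoplus_{a\geq1-M}\fil^aV_{\Fbar},
\qquad
\grif(\GG,\mu,r):=\det\Grif(\GG,\mu,r)\in X^*(\LL_\mu).
\]
We restrict the latter to $\TT_{\Fbar}$ without change of notation. The \underline{Griffiths ray} is
\[
\ogrif(\GG,\mu,r):=\QQ_{>0}\cdot s^*\grif(\GG,\mu,r)\subset E.
\]

\subsection{Main result}
As in \cite{Goldring}, an arbitrary cocharacter of $\GG_{\Fbar}$ is first conjugated into $\TT_{\Fbar}$.

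\begin{theorem}[Goldring {\cite[\S3.3]{Goldring}}]
\label{th-main}
Suppose that $\GG^{\ad}$ is $F$-simple, and that $r$ is defined over $F$ and has central kernel. For $\alpha\in\Phi$, put $c_\alpha:=\frac14(\alpha,\alpha)S(\alpha^\vee,r)$. The following hold for every $\mu\in X_*(\TT)$.
\begin{enumerate}
\item\label{item-a} Every root $\alpha$ satisfies
\[
\langle\grif(\GG,\mu,r),\alpha^\vee\rangle=-\tfrac12\langle\alpha,\mu\rangle S(\alpha^\vee,r).
\]
\item\label{item-b} The numbers $c_\alpha$, $\alpha\in\Phi$, have a common value $c$.
\item\label{item-c} In $E$, one has $s^*\grif(\GG,\mu,r)=-c\,\mu^{\ad}$.
\item\label{item-d} One has $c>0$, and therefore $\ogrif(\GG,\mu,r)=-\QQ_{>0}\cdot\mu^{\ad}$.
\end{enumerate}
\end{theorem}

\begin{rmk}
In \cite{Goldring}, part~\ref{item-a} is stated for $\mu$ dominant and $\alpha$ simple. Dropping these normalizations is what lets us substitute coroots for $\mu$.
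\end{rmk}

\subsection{Example}
Let $r$ be the standard representation of $\GG=Sp(2g)$. Its weights are $\pm e_1,\dots,\pm e_g$; take the $e_i$ to be orthonormal. A short root $\alpha$ has $(\alpha,\alpha)=2$ and $S(\alpha^\vee,r)=4$, while a long one has $(\alpha,\alpha)=4$ and $S(\alpha^\vee,r)=2$. Both give $c=2$, so $\grif(\GG,\mu,r)=-2\mu$.

\section{Proof of the main result}
\label{sec-proof}
Since $\GG$ and $r$ are fixed, we write $\grif(\mu)$ for $\grif(\GG,\mu,r)$.

\subsection{Counting weights}
\begin{lemma}
\label{lem-count}
For all $\mu\in X_*(\TT)$ and $\alpha\in\Phi$,
\begin{equation}
\label{eq-count}
\langle\grif(\mu),\alpha^\vee\rangle=-\sum_{i=1}^n\langle\chi_i,\mu\rangle\langle\chi_i,\alpha^\vee\rangle .
\end{equation}
\end{lemma}
\begin{proof}
The vector $v_i$ occurs in the Griffiths module once for each $a$ with $1-M\leq a\leq-\langle\chi_i,\mu\rangle$, that is, $M-\langle\chi_i,\mu\rangle$ times. Hence $\grif(\mu)=M\det r-\sum_i\langle\chi_i,\mu\rangle\chi_i$. Finally, $\langle\det r,\alpha^\vee\rangle=0$ by~\eqref{eq-vanishing} with $\nu=0$.
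\end{proof}

\subsection{Varying the cocharacter}
\begin{proof}[Proof of \textnormal{Theorem~\ref{th-main}}]
\ref{item-a} The cocharacter $\nu:=2\mu-\langle\alpha,\mu\rangle\alpha^\vee$ satisfies $\langle\alpha,\nu\rangle=0$, and $\grif(\nu)$ is a character of $\LL_\nu$. By~\eqref{eq-vanishing} and~\eqref{eq-count},
\[
0=\langle\grif(\nu),\alpha^\vee\rangle=2\langle\grif(\mu),\alpha^\vee\rangle+\langle\alpha,\mu\rangle S(\alpha^\vee,r).
\]

\ref{item-b} Let $\alpha,\beta\in\Phi$. By~\eqref{eq-count}, $\langle\grif(\beta^\vee),\alpha^\vee\rangle=\langle\grif(\alpha^\vee),\beta^\vee\rangle$. Applying~\ref{item-a} to both sides gives
\[
\langle\alpha,\beta^\vee\rangle S(\alpha^\vee,r)=\langle\beta,\alpha^\vee\rangle S(\beta^\vee,r).
\]
After multiplication by $(\alpha,\alpha)(\beta,\beta)/8$, this reads $(\alpha,\beta)c_\alpha=(\alpha,\beta)c_\beta$, by~\eqref{eq-coroot}. So $c_\alpha$ is constant on each irreducible component of $\Phi$. Since $r$ and $\TT$ are defined over $F$, every $\sigma\in\galf$ permutes the list $\chi_1,\dots,\chi_n$. It also preserves both pairings, so $c_{\sigma\alpha}=c_\alpha$. The Galois group is transitive on the components (\S\ref{sec-components}), whence~\ref{item-b}.

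\ref{item-c} For every root $\alpha$, equation~\eqref{eq-coroot} and parts~\ref{item-a} and~\ref{item-b} give
\[
(s^*\grif(\mu),\alpha)=\tfrac12(\alpha,\alpha)\langle\grif(\mu),\alpha^\vee\rangle=-c_\alpha\langle\alpha,\mu\rangle=(-c\,\mu^{\ad},\alpha).
\]
The roots span $E$, whence~\ref{item-c}.

\ref{item-d} Let $\alpha\in\Phi$. The coroot $\alpha^\vee$ is not central, since $\langle\alpha,\alpha^\vee\rangle=2$. As $r$ has central kernel, $r\circ\alpha^\vee$ is nontrivial. So some $\langle\chi_i,\alpha^\vee\rangle$ is nonzero, and $c=c_\alpha>0$. The equality of rays now follows from~\ref{item-c}.
\end{proof}

\begin{rmk}
\label{rmk-general}
The $F$-simplicity of $\GG^{\ad}$ and the rationality of $r$ enter only at the end of~\ref{item-b}, and the kernel of $r$ only in~\ref{item-d}. For any connected, reductive $\GG$ and any nonzero representation $r$ of $\GG_{\Fbar}$, the same lines therefore prove~\ref{item-a} and
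\[
s^*\grif(\GG,\mu,r)=-\sum_j c_j\,\mu_j^{\ad}.
\]
Here $\mu^{\ad}_j$ is the orthogonal projection of $\mu^{\ad}$ to the span of the $j$th component of $\Phi$, and $c_j\geq0$ is the value of $c_\alpha$ on that component. Griffiths bundles of representations not defined over $F$ occur in the work of Cooper-Goldring \cite{Cooper-Goldring}.
\end{rmk}

\begin{rmk}
\label{rmk-credit}
The count of multiplicities in Lemma~\ref{lem-count} is Goldring's, and both earlier proofs begin with it. Reading the sum in~\eqref{eq-count} as a symmetric bilinear expression in two cocharacters is Deligne's idea. In those terms, part~\ref{item-a} is an instance of a classical identity for Weyl-invariant forms, usually obtained by applying a root reflection; see \cite[\S1.2]{SGA3} for the adjoint representation and \cite[\S4]{Brylinski-Deligne} in general. The passage along non-orthogonal roots in~\ref{item-b} is the familiar argument that an indecomposable Cartan matrix has only one symmetrization up to scalar. What this note adds is the derivation of~\ref{item-a} from the mere fact that $\grif(\nu)$ is a character of $\LL_\nu$, and of~\ref{item-b} from~\ref{item-a}.
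\end{rmk}

\end{document}
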